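\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheoremstyle{runin}{8pt}{8pt}{\normalfont}{\parindent}{\bfseries}{:}{ }{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\res}{{\upharpoonright}}

\title[Decomposition Problems at Four Projective Levels]{Decomposition
Problems for Torsion-Free Abelian Groups are Complete at Four Projective Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riggs proved that decomposability of countable torsion-free abelian groups is
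$\Sigma^1_1$-complete. We strengthen his theorem and extend it through three
more levels of the projective hierarchy. Being a direct sum of indecomposable
groups is $\Sigma^1_2$-complete, and so is having an indecomposable summand.
Having a nonzero superdecomposable summand is $\Sigma^1_3$-complete. Being the
direct sum of a superdecomposable group and a group with no nonzero
superdecomposable summand is $\Sigma^1_4$-complete. These results hold for
index sets and for the space of countable groups, even among $p$-local groups
or among homogeneous groups of type $\Z$. As an application, there is a
computable group which has a nonzero superdecomposable summand if and only if
there is a nonconstructible real.
\end{abstract}

\maketitle

\section{Introduction}

A countably infinite group can be presented by an addition table on $\omega$,
and it is \textit{computable} if this table is. A property of groups then
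determines a set of tables and a set of indices of computable tables. The
complexity of these sets limits what a structure theorem for the property can
look like. Downey and Melnikov~\cite{DMel} showed, for instance, that the index
set of direct sums of subgroups of $\Q$ is arithmetical. In contrast, Downey
and Montalb\'an~\cite{DMon} showed that the isomorphism problem for torsion-free
abelian groups is $\Sigma^1_1$-complete. We consider the properties that
describe how a group breaks into direct summands.

\begin{definition}
An abelian group is \textit{decomposable} if it is the direct sum of two
nonzero subgroups. A nonzero group that is not decomposable is
\textit{indecomposable}. A group is \textit{superdecomposable} if it has no
indecomposable summand. Borrowing a word from Boolean algebras, we call a group
\textit{atomic} if it has no nonzero superdecomposable summand, that is, if
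each of its nonzero summands has an indecomposable summand.
\end{definition}

A torsion-free group of finite rank is a direct sum of indecomposable groups.
This fails in countable rank, where Corner~\cite{C63} found a nonzero
superdecomposable group; see~\cite{Fuchs} for this and many other examples.

The closest earlier result is due to Riggs~\cite{Riggs}. He proved that
decomposability of torsion-free groups is $\Sigma^1_1$-complete, both as an
index set and in the space of countable groups. Paolini and
Shelah~\cite{PS1,PS2} later proved that the endorigid, the rigid and the
Hopfian torsion-free groups form complete coanalytic sets. Isomorphism of
torsion-free groups is now known to be Borel complete~\cite{PS1,LU,CHT}. All of
these results concern sets at the first projective level.

Riggs's theorem measures the difficulty of splitting a group once. It does not
measure the difficulty of splitting a group into pieces that split no further,
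or of finding a piece that can be split forever. We show that these problems
are strictly harder, and we find their exact complexity. To our knowledge,
parts (2)--(4) below are the first completeness results for direct
decompositions above the first level.

\begin{theorem}\label{main}
The following hold in the space of countable torsion-free abelian groups (for
the boldface classes) and for index sets of computable torsion-free abelian
groups (for the lightface classes).
\begin{enumerate}
\item Being decomposable is $\Sigma^1_1$-complete, and it remains hard for
$\Sigma^1_1$ among groups that are either indecomposable or superdecomposable.
\item Each of the following is $\Sigma^1_2$-complete: having an indecomposable
summand; being a direct sum of indecomposable groups; being a direct sum of $m$
indecomposable groups, for a fixed finite $m\ge2$. In particular, being
superdecomposable is $\Pi^1_2$-complete.
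\item Each of the following is $\Sigma^1_3$-complete: having a nonzero
superdecomposable summand; being a direct sum of two nonzero superdecomposable
groups; having a summand that is not a direct sum of indecomposable groups.
\item Being the direct sum of a superdecomposable group and an atomic group is
$\Sigma^1_4$-complete.
\end{enumerate}
For any prime $p$, the groups witnessing hardness can all be taken to be
reduced and $p$-local. They can also all be taken to be homogeneous of type
$\Z$ and free over $\Z[1/p]$ after $p$ is inverted.
\end{theorem}

Summands of a computable group are not required to be computable. Part (1)
contains Riggs's theorem. At the third level Shoenfield absoluteness no longer
applies, and we obtain a computable group whose decompositions change when a
Cohen real is added to $L$ (Corollary~\ref{independence}).

We keep Riggs's idea that a path through a tree should select a decomposition.
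His control of summands comes from elements of strictly maximal type, and our
groups have no such elements. Instead we prescribe a whole tree of
decompositions, in which each real chosen so far determines the ways the
current piece may split next, and we realize this tree inside an endomorphism
ring. The passage from rings to groups is Corner's method~\cite{C63,C67}. The
main work is to show that the group has only the prescribed decompositions.

Sections 2 and 3 contain the background from logic and algebra. Section 4
describes a ring of matrices that serves as a building block. Section 5 treats
trees of decompositions, Section 6 builds the groups, and Section 7 proves
Theorem~\ref{main}.

\section{The Analytical and Projective Hierarchies}

A subset of $\omega$ or $\omega^\omega$ is $\Sigma^1_n$ if it is defined by $n$
alternating quantifiers over $\omega^\omega$, the first existential, followed
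by an arithmetical formula. Its complement is then $\Pi^1_n$. Allowing real
parameters gives the classes $\boldsymbol{\Sigma^1_n}$ and
$\boldsymbol{\Pi^1_n}$. An index set is \textit{hard} for $\Sigma^1_n$ if every
$\Sigma^1_n$ subset of $\omega$ reduces to it by a computable function. A set
of addition tables is hard for $\boldsymbol{\Sigma^1_n}$ if every
$\boldsymbol{\Sigma^1_n}$ subset of $\omega^\omega$ reduces to it by a
continuous function. A hard set that belongs to the class is \textit{complete}.

A \textit{tree on $\omega^k$} is a set $T$ of $k$-tuples of finite strings of
equal length, closed under truncation. We write $[T]$ for the set of $k$-tuples
of reals all of whose finite truncations lie in $T$. Consider the following
conditions on a tree on $\omega^k$, for $k=1,2,3,4$:
\begin{align*}
&\exists y\;\; y\in[T], \tag{N1}\\
&\exists z\,\forall y\;\;(z,y)\notin[T], \tag{N2}\\
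&\exists w\,\forall z\,\exists y\;\;(w,z,y)\in[T], \tag{N3}\\
&\exists u\,\forall w\,\exists z\,\forall y\;\;(u,w,z,y)\notin[T]. \tag{N4}
\end{align*}
We use the standard normal form theorem (see~\cite{Mos}). For each $\Sigma^1_k$
set $P\subseteq\omega$ there is a uniformly computable sequence of trees
$T_\alpha$ such that $\alpha\in P$ iff $T_\alpha$ satisfies (N$k$). For each
$\boldsymbol{\Sigma^1_k}$ set $P\subseteq\omega^\omega$ there is a continuous
map $\alpha\mapsto T_\alpha$ with the same property.

We call an assignment $T\mapsto G_T$ \textit{effective} if a single program,
with oracle $T$, computes an addition table for $G_T$. An effective assignment
is continuous, and it takes uniformly computable trees to uniformly computable
groups. So to prove both kinds of hardness for a property, it suffices to find
an effective assignment such that $G_T$ has the property iff $T$ satisfies
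(N$k$).

\section{Algebra Background}

All groups from now on are torsion-free and abelian. We fix a prime $p$, and we
let $R$ be either $\Z$ or the localization $\Z_{(p)}$. A group is
\textit{$p$-local} if it is a $\Z_{(p)}$-module. It is \textit{homogeneous of
type $\Z$} if each nonzero element is divisible by only finitely many integers.

For idempotents $e,e'$ of a ring, we write $e'\le e$ if $ee'=e'e=e'$. The
summands of $G$ are the groups $eG$ with $e\in\End(G)$ idempotent. Every
decomposition $eG=A\oplus B$ has the form $A=e'G$, $B=(e-e')G$ with $e'\le e$.
Being superdecomposable and being atomic both pass to summands.

\begin{proposition}\label{upper}
Each property in part ($k$) of Theorem~\ref{main}, other than
superdecomposability, is $\Sigma^1_k$. Superdecomposability is $\Pi^1_2$.
\end{proposition}

\begin{proof}
An endomorphism is a real, and the statements that $e$ is an idempotent
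endomorphism and that $e'\le e$ are arithmetical. So ``$eG$ is decomposable''
is $\Sigma^1_1$, and ``$eG$ is indecomposable'' is $\Pi^1_1$. It follows that
``$eG$ has an indecomposable summand'' is $\Sigma^1_2$. A finite or countable
direct decomposition of $eG$ is coded by its sequence of projections, subject
to arithmetical conditions. So the other properties in (2) are also
$\Sigma^1_2$, as properties of $eG$. One more existential quantifier gives the
properties in (3). In particular ``$eG$ is atomic'' is $\Pi^1_3$, and (4)
follows. Finally, being an index of a computable torsion-free abelian group is
arithmetical.
\end{proof}

\begin{definition}
A \textit{diagram} consists of a nonempty countable directed graph, a nonzero
unital $R$-algebra $A_v$ with a given countable $R$-basis for each vertex $v$,
and a unital homomorphism $h_\gamma:A_v\to A_w$ for each arrow $\gamma:v\to w$.
Its \textit{limit} is the ring
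\[
\Big\{(c_v)\in\prod_v A_v : h_\gamma(c_v)=c_w\text{ for every arrow }
\gamma:v\to w\Big\}.
\]
An oracle \textit{computes} the diagram if it decides the graph and the bases,
and computes the units, the products and the maps $h_\gamma$ in these bases.
\end{definition}

The next proposition is an effective case of Corner's realization
theorem~\cite{C63,C67}. Similar passages from modules with distinguished
submodules to groups are used in~\cite{SU,LU}. We give the proof because we
need the uniformity.

\begin{proposition}\label{corner}
The limit of a diagram is isomorphic to $\End(G)$ for a countable group $G$ of
infinite rank, whose addition table can be computed uniformly from the diagram.
If $R=\Z_{(p)}$, then $G$ is reduced and $p$-local. If $R=\Z$, then $G$ is
homogeneous of type $\Z$ and $\Z[1/p]\otimes G$ is a free $\Z[1/p]$-module.
\end{proposition}

\begin{proof}
Let $F=\bigoplus_v(A_v\times A_v)$, and write $(x,y)_v$ for the elements of the
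$v$th summand. Let $F_0=F_1=F$, and let $F_2,F_3,\dots$ list, with repetitions
allowed, the following submodules:
\begin{itemize}
\item $\{(x,0)_v:x\in A_v\}$ and $\{(0,x)_v:x\in A_v\}$, for each $v$;
\item $\{(x,xb)_v:x\in A_v\}$, for $b=1$ and for each basis element $b$ of
$A_v$;
\item $\{(x,0)_v+(0,h_\gamma(x))_w:x\in A_v\}$, for each arrow $\gamma:v\to w$.
\end{itemize}
Each is a direct summand of $F$, so $F\cap\Q F_i=F_i$.

Suppose an endomorphism of $F$ preserves every $F_i$. By the first item and the
case $b=1$ of the second, it acts on both copies of $A_v$ by the same map
$\varphi_v$. The second item gives $\varphi_v(xb)=\varphi_v(x)b$, so
$\varphi_v$ is left multiplication by $c_v=\varphi_v(1)$. The third gives
$h_\gamma(c_v)=c_w$. Conversely, left multiplication by an element of the limit
preserves every $F_i$. So the limit is the ring of endomorphisms of $F$ that
preserve all the $F_i$.

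\medskip
\textit{Construction}: Let $J$ be the ring of $p$-adic integers, and let
$\ell_0,\ell_1,\dots$ be the primes congruent to $1$ modulo $8p$. By Hensel's
lemma we can compute $\theta_i\in J$ with $\theta_i^2=\ell_i$. Since these are
square roots of distinct primes, the products $\theta_I=\prod_{i\in I}\theta_i$,
for finite $I\subseteq\omega$, are linearly independent over $\Q$. Let
$M=J\otimes_R F$, a direct sum of copies of $J$. In $\Q\otimes M$ the sum
$\sum_I\theta_I\Q F$ is direct. Put
\[
G=\Big\{g\in M: p^kg\in F+\sum_i\theta_iF_i\text{ for some }k\Big\}.
\]

\textit{Verification}: An endomorphism of $F$ preserving every $F_i$ extends
$J$-linearly to $M$, and the extension preserves $G$. We show that every
$\varphi\in\End(G)$ arises in this way.

Let $x\in F_i$, and choose integers $n_k\equiv\theta_i\pmod{p^kJ}$. Then
$(\theta_i-n_k)x\in p^kG$, so $\varphi(\theta_ix)-n_k\varphi(x)\in p^kM$. Since
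$\bigcap_kp^kM=0$, we get $\varphi(\theta_ix)=\theta_i\varphi(x)$. In
particular $\varphi$ is determined by its restriction to $F$. Write
$\varphi(x)=y+\sum_j\theta_jy_j$ with $y,y_j\in\Q F$. Then
\[
\ell_iy_i+\theta_iy+\sum_{j\ne i}\theta_i\theta_jy_j=\theta_i\varphi(x)\in G
\subseteq\Q F+\sum_j\theta_j\Q F_j .
\]
Hence $y\in\Q F_i$, and $y_j=0$ for $j\ne i$. Using both $i=0$ and $i=1$, we
see that $\varphi(F)\subseteq G\cap\Q F$. This intersection is $F$, because
$R[1/p]\cap J=R$. It follows that $\varphi(F_i)\subseteq F\cap\Q F_i=F_i$, as
required.

The group $G$ is an $R$-module of infinite rank with $\bigcap_kp^kG=0$, and
$\Z[1/p]\otimes G$ is free over $R[1/p]$. This gives the assertions about
$p$-local and homogeneous groups.

Finally, an element of $\Q F+\sum_i\theta_i\Q F$ is uniquely described by
finitely many rational coordinates. Whether it lies in $M$ can be decided from
finitely many digits of the $\theta_i$. So from the diagram we can enumerate
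$G$ without repetition, and the enumeration gives an addition table on
$\omega$.
\end{proof}

\section{An Example of a Ring with Incompatible Decompositions}

Let $\Lambda$ be the ring of all matrices $m\in M_2(R[\tau])$ such that $m(0)$
and $m(1)$ are diagonal. If $m(0)=\diag(d_1,d_2)$ and $m(1)=\diag(d_3,d_4)$, we
write $\partial m=(d_1,d_2,d_3,d_4)$.

\begin{definition}
A vector $d\in\{0,1\}^4$ is \textit{balanced} if $d_1+d_2=d_3+d_4$.
\end{definition}

The ring $\Lambda$ imposes this one equation on idempotents, and it imposes
nothing else.

\begin{proposition}\label{gadget}
Let $m\in\Lambda$ be idempotent.
\begin{enumerate}
\item The vector $\partial m$ is balanced, and it is zero only if $m=0$.
\item If $d$ is balanced and $d\le\partial m$ coordinatewise, then there is an
idempotent $m'\le m$ in $\Lambda$ with $\partial m'=d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The entries of $\partial m$ are idempotents of $R$, so they are $0$ or $1$. The
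trace of $m$ equals its rank $r$ over $\Q(\tau)$, so $m(0)$ and $m(1)$ both
have trace $r$. This proves (1).

For (2), take $m'=0$ if $d_1+d_2=0$. If $d_1+d_2=r$, then $d=\partial m$ and we
take $m'=m$. The remaining case is $d_1+d_2=1$ and $r=2$, so that $m$ is the
identity. The matrix
\[
g=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\tau&1\end{pmatrix}
\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\in SL_2(\Z[\tau])
\]
satisfies $g(0)=1$ and
$g(1)=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. With
$\varepsilon=\diag(1,0)$, the idempotents $\varepsilon$, $1-\varepsilon$,
$g\varepsilon g^{-1}$ and $1-g\varepsilon g^{-1}$ give the four possible
vectors $(1,0,1,0)$, $(0,1,0,1)$, $(1,0,0,1)$ and $(0,1,1,0)$.
\end{proof}

\section{Trees of Decompositions}

We now describe the decompositions that our groups are to have. A piece is
split by choosing a real $a$, and the two resulting pieces are named $0$ and
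$1$. Since the group must be countable, we also work with finite approximations
to the reals.

\begin{definition}
Let $n\le\omega$. An \textit{$n$-position} of \textit{depth} $k\ge0$ is a
sequence
\[
s=(a_0,i_0,\dots,a_{k-1},i_{k-1})
\]
of \textit{labels} $a_j\in\omega^n$ and \textit{answers} $i_j\in\{0,1\}$. An
\textit{$n$-query} is an $n$-position followed by one more label. We call $n$
the \textit{level}, and we write $sa$ and $sai$ for concatenations. The
\textit{queries of $s$} are the sequences $(a_0,i_0,\dots,a_j)$ for $j<k$, and
$s$ gives this query the answer $i_j$. For $m\le n$, the \textit{truncation}
$s\res m$ of a position or query is obtained by cutting each label to length
$m$.
\end{definition}

A sequence \textit{extends} each of its initial segments, including itself. Two
queries are \textit{incomparable} if neither extends the other.

\begin{definition}
A \textit{scheme} is a set $S$ of queries of finite levels. An $n$-query $q$ is
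\textit{legal} if $q'\res m\in S$ for every query $q'$ that $q$ extends and
every finite $m\le n$. A position is legal if all its queries are legal.

The \textit{partitions} of a legal position $s$ are defined inductively. The
set $\{s\}$ is a partition of $s$. If $sa$ is legal and $P_0,P_1$ are
partitions of $sa0,sa1$, then $P_0\cup P_1$ is a partition of $s$, which
\textit{begins with} $sa$.
\end{definition}

Fix a scheme $S$. Legality passes to truncations and initial segments, and an
$\omega$-query is legal iff all its finite truncations are. At finite levels,
legality is decidable from $S$. Partitions are finite, and the truncation of a
partition is a partition.

We represent positions by sets of two-valued assignments, as is done for
concrete logics in the theory of orthomodular posets~\cite{PP}. For finite $n$,
let $X_n$ be the Cantor space of all functions from the set of $n$-queries to
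$\{0,1\}$. For an $n$-position $s$, let $[s]$ be the set of $\xi\in X_n$ that
give each query of $s$ the same answer as $s$ does. This is a nonempty clopen
set, and we write $\chi_s$ for its characteristic function. If $P$ is a
partition of $s$, then $\chi_s=\sum_{t\in P}\chi_t$. We say that $P$
\textit{decides} a function $f$ on $X_n$ if $f$ is constant on $[t]$ for each
$t\in P$.

Let $\xi^q$ be the result of changing the value of $\xi$ at $q$, and let
$\xi^{qr}=(\xi^q)^r$. Recall that a continuous function from $X_n$ to a
discrete set depends on only finitely many coordinates.

\begin{definition}
A continuous function $f:X_n\to\{0,1\}$ is \textit{admissible} if
\begin{enumerate}[({A}1)]
\item $f(\xi)=f(\xi^q)$ whenever $q=sa$ and either $q$ is illegal or
$\xi\notin[s]$, and
\item $f(\xi)+f(\xi^{qr})=f(\xi^q)+f(\xi^r)$ whenever $q$ and $r$ are
incomparable.
\end{enumerate}
\end{definition}

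If $t$ is legal, then $\chi_t$ is admissible. Indeed, $\chi_t$ depends only on
the queries of $t$, which are legal and pairwise comparable. This gives (A2),
and it gives (A1) unless $q=sa$ is a query of $t$ and $\xi\notin[s]$. In that
case $[t]\subseteq[s]$ and $\xi^q\notin[s]$, so both sides of (A1) are $0$. The
next lemma is a converse.

\begin{lemma}\label{finite}
Let $n$ be finite, and let $s$ be a legal $n$-position.
\begin{enumerate}
\item If $f\le\chi_s$ is admissible, then some partition of $s$ decides $f$.
\item If a function on $X_n$ is not constant on $[s]$, then all partitions of
$s$ that decide it begin with the same query.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say that $f$ is \textit{local} at $t$ if $f(\xi)=f(\xi^q)$ whenever
$\xi\in[t]$ and $q$ neither extends $t$ nor is a query of $t$. In that case the
value of $f$ on $[t]$ is determined by the coordinates extending $t$.

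We first check that $f$ is local at $s$. This is trivial if $s$ is empty, so
let $s=ri$, where $r$ is the last query of $s$. Let $\xi\in[s]$, and suppose
$q$ neither extends $s$ nor is a query of $s$. If $q$ is comparable with $r$,
then $q$ extends the position $r(1-i)$, and (A1) gives $f(\xi)=f(\xi^q)$.
Otherwise we use (A2). The points $\xi^r$ and $\xi^{qr}$ lie outside $[s]$, so
$f$ vanishes at both, and again $f(\xi)=f(\xi^q)$.

It remains to prove that if $f$ is local at a legal position $t$, then some
partition of $t$ decides $f$. We use downward induction on the depth of $t$. If
the depth is large enough, then $f$ depends on no coordinate extending $t$, and
so it is constant on $[t]$. Whenever $f$ is constant on $[t]$, the partition
$\{t\}$ will do. Suppose then that it is not.

The queries extending $t$ fall into \textit{blocks}, where the block $B_a$
consists of the queries extending $ta$. Queries in different blocks are
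incomparable. Put $\Delta_q(\xi)=f(\xi^q)-f(\xi)$, and call a query $q$
extending $t$ \textit{active} if $\Delta_q$ does not vanish on $[t]$. There is
at least one active query.

Suppose that $q\in B_a$ and $r\in B_b$ are active, with $a\ne b$. Since
$\Delta_q(\xi^q)=-\Delta_q(\xi)$, and likewise for $r$, we can choose
$\xi,\eta\in[t]$ with $\Delta_q(\xi)=\Delta_r(\eta)=1$. By locality we may
assume that $\xi$ and $\eta$ agree outside the blocks. Let $\zeta$ agree with
$\xi$ on $B_a$ and with $\eta$ elsewhere. By (A2), the function $\Delta_q$ does
not depend on coordinates incomparable with $q$, and likewise for $\Delta_r$.
Hence $\Delta_q(\zeta)=\Delta_r(\zeta)=1$. Now (A2) gives
$f(\zeta^{qr})=f(\zeta)+2$, which is impossible.

So all active queries lie in one block $B_a$. By (A1) they are legal, and hence
$ta$ is legal. We claim that $f$ is local at $tai$ for $i=0,1$. Let
$\xi\in[tai]$, and suppose $q$ neither extends $tai$ nor is a query of $tai$.
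If $q$ does not extend $t$, we use locality at $t$. If $q$ lies in a block
other than $B_a$, it is not active. If $q\in B_a$, then $q$ extends $ta(1-i)$
and (A1) applies. In every case $f(\xi)=f(\xi^q)$. By induction there are
partitions of $ta0$ and $ta1$ that decide $f$, and we take their union.

(2) Suppose a partition beginning with $sa$ decides a function. Then the value
of the function on $[s]$ is determined by the coordinates extending $sa$.
Suppose the same holds for $sb$, where $b\ne a$. Given $\xi,\eta\in[s]$, there
is $\zeta\in[s]$ that agrees with $\xi$ on the first set of coordinates and
with $\eta$ on the second. So the function takes the same value at $\xi$,
$\zeta$ and $\eta$, and it is constant on $[s]$.
\end{proof}

We now pass to level $\omega$. Define $\iota_n:X_n\to X_{n+1}$ by
$\iota_n(\xi)(q)=\xi(q\res n)$. This map is continuous, and for every
$(n+1)$-position $t$ we have
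\begin{equation}\label{pull}
\iota_n^{-1}[t]=[t\res n].
\end{equation}

\begin{definition}
A \textit{shadow} is a sequence $f=(f_n)_{n<\omega}$ of admissible functions
$f_n:X_n\to\{0,1\}$ such that $f_n=f_{n+1}\circ\iota_n$ for all $n$. Shadows
are compared and added pointwise. For a legal $\omega$-position $s$, we write
$\chi_s$ for the nonzero shadow $(\chi_{s\res n})_{n<\omega}$.
\end{definition}

\begin{proposition}\label{shadows}
Let $s$ be a legal $\omega$-position, and let $f\le\chi_s$ be a shadow. Then
there are a partition $P$ of $s$ and a set $P'\subseteq P$ such that
$f=\sum_{t\in P'}\chi_t$.
\end{proposition}

\begin{proof}
Call a legal $\omega$-position $t$ \textit{suitable} if, for every $n$, some
partition of $t\res n$ decides $f_n$. By Lemma~\ref{finite}(1), $s$ is
suitable.

Let $t$ be suitable, and take a partition of $t\res(n+1)$ that decides
$f_{n+1}$. If $f_{n+1}$ has the value $c$ on $[t']$ for a member $t'$ of this
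partition, then by \eqref{pull} $f_n$ has the value $c$ on the nonempty set
$[t'\res n]$. So the truncated partition decides $f_n$, and $f_n$ takes the
same set of values on $[t\res n]$ as $f_{n+1}$ takes on $[t\res(n+1)]$. There
are therefore two cases.

In the first case, every $f_n$ is constant on $[t\res n]$, with a value that
does not depend on $n$. We then call $t$ \textit{settled}.

In the second case, no $f_n$ is constant on $[t\res n]$. By
Lemma~\ref{finite}(2) there is a unique $a_n\in\omega^n$ such that the
partitions of $t\res n$ deciding $f_n$ begin with $(t\res n)a_n$. Truncation
and uniqueness give $a_{n+1}\res n=a_n$. Let $a=\bigcup_na_n$. Then $ta$ is
legal, and $ta0$ and $ta1$ are suitable.

Start with $s$, and split each unsettled position in this way. To see that the
process stops, let $P_0$ be a partition of $s\res0$ that decides $f_0$, and let
$N$ bound the depths of its members. There is only one label at level $0$. So
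if $t$ extends $s$ and has depth at least $N$, then $t\res0$ extends a member
of $P_0$, and $f_0$ is constant on $[t\res0]$. If such a $t$ is suitable, it is
settled.

We obtain a partition $P$ of $s$ into settled positions. Let $P'$ consist of
those on which $f$ has the value $1$. Since
$f\le\chi_s=\sum_{t\in P}\chi_t$, the result follows.
\end{proof}

\section{Groups with Prescribed Decompositions}

In the statements of this section, and in Section 7, positions have level
$\omega$ unless we say otherwise.

\begin{theorem}\label{realize}
There is an effective assignment of a group $G_S$ to each scheme $S$, with the
following property. To each legal position $s$ one can attach a family $\HH_s$
of nonzero summands of $G_S$, with $G_S\in\HH_\emptyset$, such that for all
$H\in\HH_s$:
\begin{enumerate}
\item if $P$ is a partition of $s$, then $H=\bigoplus_{t\in P}H_t$ for some
$H_t\in\HH_t$;
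\item if $H=A\oplus B$, then there are a partition $P$ of $s$, a set
$P'\subseteq P$ and groups $H_t\in\HH_t$ such that
\[
A=\bigoplus_{t\in P'}H_t\quad\text{and}\quad B=\bigoplus_{t\in P\setminus P'}H_t.
\]
\end{enumerate}
The groups $G_S$ have the additional properties stated in
Proposition~\ref{corner}.
\end{theorem}

\textit{Construction}: For finite $n$, let $C_n$ be the algebra of continuous
functions from $X_n$ to the discrete ring $R$. It is free over $R$, with a
basis consisting of the monomials $\xi\mapsto\prod_{q\in I}\xi(q)$ for finite
sets $I$ of $n$-queries.

Let $E_n$ be the set of the following quadruples, where $\xi\in X_n$ takes the
value $1$ only finitely often:
\begin{itemize}
\item $(\xi,\xi,\xi^q,\xi^q)$, where $q=sa$ and either $q$ is illegal or
$\xi\notin[s]$;
\item $(\xi,\xi^{qr},\xi^q,\xi^r)$, where $q$ and $r$ are incomparable.
\end{itemize}
The sets $E_n$ are countable, and they are uniformly decidable from $S$. For
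$\kappa=(\xi_1,\xi_2,\xi_3,\xi_4)\in E_n$ and $f\in C_n$, write
$f(\kappa)=(f(\xi_1),\dots,f(\xi_4))$. The finitely supported points are dense
in $X_n$, and the side conditions in (A1) are clopen in $\xi$. Hence a
continuous $f:X_n\to\{0,1\}$ is admissible iff $f(\kappa)$ is balanced for
every $\kappa\in E_n$.

Let $L_S$ be the ring, with coordinatewise operations, of all families
consisting of an element $f_n\in C_n$ for each $n$ and an element
$m_\kappa\in\Lambda$ for each $n$ and each $\kappa\in E_n$, subject to
\[
f_n=f_{n+1}\circ\iota_n\quad\text{and}\quad\partial m_\kappa=f_n(\kappa).
\]
This ring is the limit of a diagram computable from $S$. The diagram has the
algebras $C_n$, with the maps $C_{n+1}\to C_n$ induced by $\iota_n$. For each
$\kappa=(\xi_1,\dots,\xi_4)\in E_n$ it also has one copy of $M_2(R[\tau])$ and
two copies of $M_2(R)$. The first copy of $M_2(R)$ receives the maps
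$m\mapsto m(0)$ and $f\mapsto\diag(f(\xi_1),f(\xi_2))$. The second receives the
maps $m\mapsto m(1)$ and $f\mapsto\diag(f(\xi_3),f(\xi_4))$.

Let $G_S$ be the group given by Proposition~\ref{corner}. We identify
$\End(G_S)$ with $L_S$.

\medskip
\textit{Verification}: For an idempotent $e=(f_n,m_\kappa)$ of $L_S$, put
$\sh(e)=(f_n)_{n<\omega}$.

\begin{lemma}\label{lift}
Let $e\in L_S$ be idempotent. Then $\sh(e)$ is a shadow, and it is zero only if
$e=0$. For every shadow $f'\le\sh(e)$ there is an idempotent $e'\le e$ with
$\sh(e')=f'$.
\end{lemma}

\begin{proof}
Each $f_n$ takes values in $\{0,1\}$. By Proposition~\ref{gadget}(1), every
$f_n(\kappa)=\partial m_\kappa$ is balanced, so $f_n$ is admissible. If all the
$f_n$ vanish, then so do all the $m_\kappa$.

Now let $f'\le\sh(e)$ be a shadow. For $\kappa\in E_n$, the vector
$f'_n(\kappa)$ is balanced and lies below $\partial m_\kappa$. By
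Proposition~\ref{gadget}(2), there is an idempotent $m'_\kappa\le m_\kappa$
with $\partial m'_\kappa=f'_n(\kappa)$. No relation in $L_S$ involves two
different matrices $m_\kappa$, so these choices can be made independently. Take
$e'=(f'_n,m'_\kappa)$.
\end{proof}

Suppose that $\sh(e)=\sum_{t\in P'}\chi_t$ for a subset $P'$ of a partition.
Using the lemma, we subtract from $e$ an idempotent with shadow $\chi_t$ for
each $t\in P'$ in turn, choosing it below the current remainder. The last
remainder has shadow zero, so it is zero. Thus
\begin{equation}\label{sum}
e=\sum_{t\in P'}e_t,\quad\text{where the $e_t$ are orthogonal idempotents with }
\sh(e_t)=\chi_t .
\end{equation}

Let $\HH_s$ be the family of all groups $eG_S$ with $e$ idempotent and
$\sh(e)=\chi_s$. These groups are nonzero, and $G_S\in\HH_\emptyset$.
Property (1) follows from \eqref{sum}.

For (2), let $H=eG_S$ with $\sh(e)=\chi_s$. Write $A=e'G_S$ and $B=(e-e')G_S$
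with $e'\le e$. Then $\sh(e')\le\chi_s$. By Proposition~\ref{shadows} there are
a partition $P$ of $s$ and a set $P'\subseteq P$ with
\[
\sh(e')=\sum_{t\in P'}\chi_t\quad\text{and hence}\quad
\sh(e-e')=\sum_{t\in P\setminus P'}\chi_t .
\]
Applying \eqref{sum} to $e'$ and to $e-e'$ completes the proof of
Theorem~\ref{realize}. \qed

\begin{definition}
A legal position $s$ is \textit{terminal} if no query $sa$ is legal. It is
\textit{perfect} if no legal position extending it is terminal.
\end{definition}

\begin{corollary}\label{dictionary}
Let $s$ be a legal position, and let $H\in\HH_s$.
\begin{enumerate}[(a)]
\item $H$ is indecomposable iff $s$ is terminal.
\item $H$ is superdecomposable iff $s$ is perfect.
\item $H$ is atomic iff no legal position extending $s$ is perfect.
\end{enumerate}
\end{corollary}

\begin{proof}
A terminal position has only the partition $\{s\}$, while any other legal
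position has a partition with two members. So (a) follows from the two parts of
Theorem~\ref{realize}.

Every legal $t$ extending $s$ belongs to some partition of $s$, so $H$ has a
summand in $\HH_t$. Conversely, by Theorem~\ref{realize}(2), every nonzero
summand $A$ of $H$ has a summand $H_t\in\HH_t$ for some legal $t$ extending
$s$. If $A$ is indecomposable, then $A=H_t$, so (b) follows from (a). If $A$ is
superdecomposable, then so is $H_t$, so (c) follows from (b).
\end{proof}

\section{Groups at the First Four Levels}

It remains to choose the schemes. Given a tree $T$, we declare each query
either to be unrestricted or to require that a certain tuple of its labels lie
in $T$. The choice depends only on the sequence of answers in the query. We let
$S$ be the set of queries of finite level that meet their requirements, and we
write $G_T$ for $G_S$. An $\omega$-query is then legal iff it, and every query
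that it extends, meets its requirement with $[T]$ in place of $T$. Each
assignment $T\mapsto G_T$ below is effective, and each $G_T$ is nonzero.

\begin{theorem}\label{one}
For trees $T$ on $\omega$ there is an effective assignment $T\mapsto G_T$ such
that $G_T$ is superdecomposable if $T$ satisfies (N1), and indecomposable
otherwise.
\end{theorem}

\begin{proof}
Let the query $sa$ require that $a\in T$. If $[T]$ is nonempty, then no
position is terminal. If $[T]$ is empty, then the empty position is terminal.
Apply Corollary~\ref{dictionary}.
\end{proof}

\begin{theorem}\label{two}
Fix $m\ge2$. For trees $T$ on $\omega^2$ there is an effective assignment
$T\mapsto G_T$ such that $G_T$ is a direct sum of $m$ indecomposable groups if
$T$ satisfies (N2), and superdecomposable otherwise.
\end{theorem}

\begin{proof}
\textit{Construction}: Call a position \textit{free} if its depth is less than
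$m-1$ and all its answers are $1$. The query $sa$ is unrestricted if $s$ is
free. Otherwise it requires that $(a_0,a)\in T$, where $a_0$ is the first label
of $s$.

\textit{Verification}: Suppose that $(z,y)\notin[T]$ for all $y$. Split the
empty position with the label $z$, and then split the remaining free position,
with any label, until none is left. This gives a partition into $m$ positions,
none of them free and all with first label $z$. They are terminal, so $G_T$ is
a direct sum of $m$ indecomposable groups.

If (N2) fails, then for every $z$ there is $y$ with $(z,y)\in[T]$. So no
position is terminal, and $G_T$ is superdecomposable.
\end{proof}

\begin{theorem}\label{three}
For trees $T$ on $\omega^3$ there is an effective assignment $T\mapsto G_T$
with the following properties. If $T$ satisfies (N3), then $G_T$ is the direct
sum of two nonzero superdecomposable groups. Otherwise, every summand of $G_T$
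is a finite direct sum of indecomposable groups.
\end{theorem}

\begin{proof}
\textit{Construction}: The query $(a_0,i_0,\dots,a_k)$ is unrestricted if $k=0$
or $k$ is odd. For even $k\ge2$ it requires that $(a_0,a_{k-1},a_k)\in T$.

\textit{Verification}: Suppose $w$ witnesses (N3). Then no legal position with
first label $w$ is terminal. So $(w,0)$ and $(w,1)$ are perfect, and they form
a partition of the empty position.

Suppose instead that (N3) fails. Let $s$ be a legal position of odd depth, with
first label $w$. Choose $z$ such that $(w,z,y)\notin[T]$ for all $y$. Then
$\{sz0,sz1\}$ is a partition of $s$ into terminal positions. A legal position
of even depth is either terminal or has a partition into two positions of odd
depth. So every legal position has a partition into terminal positions. By
Theorem~\ref{realize}(1), every member of every $\HH_s$ is a finite direct sum
of indecomposable groups. By Theorem~\ref{realize}(2), so is every summand of
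$G_T$.
\end{proof}

\begin{theorem}\label{four}
For trees $T$ on $\omega^4$ there is an effective assignment $T\mapsto G_T$
such that $G_T$ is the direct sum of a superdecomposable group and an atomic
group iff $T$ satisfies (N4).
\end{theorem}

\begin{proof}
Call a pair $(u,w)$ \textit{good} if there is $z$ such that
$(u,w,z,y)\notin[T]$ for all $y$, and \textit{bad} otherwise. Thus (N4) says
that, for some $u$, every pair $(u,w)$ is good. We first replace $T$ by a tree,
computed from $T$, whose set of paths is
$\{(u,1^\frown w,z,y):(u,w,z,y)\in[T]\}$. This does not affect (N4), and it
ensures that every $u$ belongs to at least one good pair.

\textit{Construction}: Given a query $(a_0,i_0,\dots,a_k)$, let $j<k$ be least
with $i_j=0$, if there is such a $j$. If $j$ exists, $j\ge1$, and $k-j$ is
even, then the query requires that $(a_0,a_j,a_{k-1},a_k)\in T$. All other
queries are unrestricted.

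\textit{Verification}: Every position with $i_0=0$ is perfect. Now let $s$ be a
legal position whose first answer $0$ is $i_j$, where $j\ge1$. As in the proof
of Theorem~\ref{three}, $s$ is perfect if $(a_0,a_j)$ is bad, and $s$ has a
terminal extension if $(a_0,a_j)$ is good.

Suppose $u$ witnesses (N4). Write $G_T=H_0\oplus H_1$ with
$H_i\in\HH_{(u,i)}$. Then $H_0$ is superdecomposable. Every legal position
extending $(u,1)$ has a terminal extension: if all its answers are $1$, we
first append any label with the answer $0$. So $H_1$ is atomic, by
Corollary~\ref{dictionary}(c).

Suppose that (N4) fails. Then every $u$ belongs to both a good pair and a bad
pair. So each position $s$ all of whose answers are $1$, including the empty
position, has both a terminal extension and a perfect extension. The members of
$\HH_s$ are therefore neither superdecomposable nor atomic. Every partition of
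the empty position contains such an $s$. Hence, by Theorem~\ref{realize}(2),
whenever $G_T=A\oplus B$, one of $A$ and $B$ has a summand that is neither
superdecomposable nor atomic. Both properties pass to summands, so one of $A$
and $B$ has neither property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are Proposition~\ref{upper}. A nonzero superdecomposable group
is decomposable, and it is not a direct sum of indecomposable groups. So
Theorems~\ref{one}--\ref{four} reduce (N1)--(N4) to the properties in parts
(1)--(4) respectively, and hardness follows as explained in Section 2. The
final assertions come from taking $R=\Z_{(p)}$ and $R=\Z$.
\end{proof}

\begin{corollary}\label{independence}
There is a program computing a torsion-free abelian group $G$ for which ZFC
proves the following. If every real is constructible, then every summand of $G$
is a finite direct sum of indecomposable groups. If some real is not
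constructible, then $G$ is the direct sum of two nonzero superdecomposable
groups. In particular, if ZFC is consistent, it does not decide whether $G$ has
a nonzero superdecomposable summand.
\end{corollary}

\begin{proof}
Provably in ZFC, the set of constructible reals is $\Sigma^1_2$
\cite[Chapter 25]{Jech}. So there is a primitive recursive tree $T$ on
$\omega^3$ for which ZFC proves that (N3) is equivalent to the existence of a
nonconstructible real. Let $G$ be the group $G_T$ of Theorem~\ref{three}. The
first alternative holds in $L$, and the second holds after adding a Cohen real.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C63} A. L. S. Corner, \emph{Every countable reduced torsion-free ring
is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963),
687--710.

\bibitem{C67} A. L. S. Corner, \emph{Endomorphism rings of torsion-free abelian
groups}, Proc. Internat. Conf. Theory of Groups (Canberra, 1965), Gordon and
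Breach, 1967, 59--69.

\bibitem{CHT} G. Crittenden and M. Harrison-Trainor, \emph{On the Borel
completeness of torsion-free abelian groups and a Slaman--Wehner degree
spectrum}, arXiv:2610.05451.

\bibitem{DMel} R. Downey and A. G. Melnikov, \emph{Computable completely
decomposable groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4243--4266.

\bibitem{DMon} R. Downey and A. Montalb\'an, \emph{The isomorphism problem for
torsion-free abelian groups is analytic complete}, J. Algebra \textbf{320}
(2008), 2291--2300.

\bibitem{Fuchs} L. Fuchs, \emph{Abelian Groups}, Springer, 2015.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{LU} M. C. Laskowski and D. S. Ulrich, \emph{Borel complexity of
modules}, arXiv:2209.06898.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition,
American Mathematical Society, 2009.

\bibitem{PS1} G. Paolini and S. Shelah, \emph{Torsion-free abelian groups are
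Borel complete}, Ann. of Math. (2) \textbf{199} (2024); arXiv:2102.12371.

\bibitem{PS2} G. Paolini and S. Shelah, \emph{Anti-classification results for
rigidity conditions in abelian and nilpotent groups}, arXiv:2303.03778.

\bibitem{PP} P. Pt\'ak and S. Pulmannov\'a, \emph{Orthomodular Structures as
Quantum Logics}, Kluwer, 1991.

\bibitem{Riggs} K. Riggs, \emph{The decomposability problem for torsion-free
abelian groups is analytic-complete}, Proc. Amer. Math. Soc. \textbf{143}
(2015); arXiv:1311.1865.

\bibitem{SU} S. Shelah and D. Ulrich, \emph{Torsion-free abelian groups are
consistently $a\Delta^1_2$-complete}, arXiv:1804.08152.

\end{thebibliography}

\end{document}
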